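\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Resolving weak wild quotient singularities]{Resolving weak wild
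quotient singularities by Hensel's lemma and point blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Obus and Wewers determined the minimal resolution of every weak wild
arithmetic quotient singularity, using equivariant deformation theory and
Mac Lane's theory of valuations. We give a short proof of their theorem, in
its full generality, that needs neither. Hensel's lemma moves the singularity
to a model of $\PP^1$. The resolution is then obtained by repeatedly blowing
up the center of a single valuation, and its graph is read off from the
Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

When a finite group $G$ acts on a two-dimensional regular local ring, the ring
of invariants is normal but usually not regular. One speaks of a
\emph{quotient singularity}, and calls it \emph{wild} if the residue
characteristic $p$ divides $|G|$. Its basic invariant is the \emph{resolution
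graph}, which records the exceptional curves of the minimal resolution and
their intersection numbers.

Over the complex numbers the possible graphs have been known since Brieskorn
\cite{Br}. No such list exists in the wild case. There the graph is a tree of
rational curves (Lorenzini \cite{Lo13}), and it can have more than one node
(Ito and Schr\"oer \cite{IS}). Wild examples arise in arithmetic when a smooth
curve over the integers of a local field $L$ is divided by $\Gal(L/K)$. The
resulting singularity is \emph{weak and wild} if the stabilizer is a $p$-group
whose action on the special fiber is faithful and weakly ramified. Lorenzini
\cite{Lo14} found the shape of the graph for ordinary curves and $[L:K]=p$, and
predicted the length of one of its chains.

Obus and Wewers \cite{OW} resolved all weak wild singularities explicitly, and
so confirmed the prediction. Waeterschoot \cite{Wa} has since given another
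proof of the formula for that length, in the ordinary case of degree $p$, using
the different function on Berkovich curves. We know of no other proof of the
general theorem. The purpose of this paper is to give a simpler one.

\subsection{Results and techniques}\label{Sresults}
The theorem of \cite{OW} has three parts, and we prove each of them, in equal
and mixed characteristic and for groups of any order $p^e$.
\begin{enumerate}[(1)]
\item A weak wild singularity is formally isomorphic to a point on a model of
$\PP^1_K$ with irreducible special fiber (Corollary \ref{CP1};
\cite[Corollary 4.11]{OW}).
\item The valuation of that special fiber is an inductive valuation of a
specific form, governed by a generator of $L/K$ (Theorem \ref{Tclass};
\cite[Theorem 6.3]{OW}).
\item For an arbitrary inductive valuation, the minimal resolution of the
corresponding model is given by an explicit list of valuations (Theorem
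\ref{Tres}; \cite[Theorem 7.8]{OW}).
\end{enumerate}
It follows that a weak wild singularity is rational, that its graph is an
explicit tree with at most $e$ nodes, and that Lorenzini's prediction holds
(Corollaries \ref{Cww} and \ref{Crs}). No result of \cite{OW} is used in the
proofs.

In \cite{OW}, part (1) rests on an obstruction calculus for equivariant
deformations, on the Katz--Gabber--Harbater theorem, and on cohomology
computations of Cornelissen and Kato \cite{CK}. We write down instead the ring
of functions on the complement of the formal disk. It is generated by a root
of one polynomial equation, and it is stable under $G$ by the uniqueness in
Hensel's lemma. A partial fraction decomposition then shows that $G$ acts by
M\"obius transformations. This is a concrete case of formal patching in the
sense of Harbater \cite{Ha}, as used for local-to-global principles by Green
and Matignon \cite{GM} and by Bertin and M\'ezard \cite{BM}, but no patching
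theorem is needed. The final descent to $K$ by means of the Brauer group is
as in \cite{OW}.

For (2) and (3), \cite{OW} draws on the structure theory of inductive
valuations and diskoids \cite{Ma,Ru}, establishes regularity criteria for
normal models, and verifies them on the proposed resolution. We start from a
smooth model and blow up the center of the valuation until it becomes a curve.
Every model that occurs is regular, and minimality is visible from the
construction. The one fact needed about polynomials is that a horizontal curve
meeting a component of multiplicity $N$ has degree at least $N$. This method is
classical for valuations centered at a smooth point of a surface; see
Spivakovsky \cite{Sp} and Favre and Jonsson \cite[Chapter 6]{FJ}, to whom we
owe the view of key polynomials as transversal curves and the labeling by Farey
fractions. Birkett \cite{Bi} develops a similar calculus on ruled surfaces in
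terms of Puiseux series. Here a single statement of this kind, Proposition
\ref{Pstep}, yields both (2) and (3).

\subsection{Outline}
Two lemmas on ramification are proved in \S\ref{Sram}, and \S\ref{Saqs} fixes
the definitions and lists the standard facts about surfaces that we use. Part
(1) is proved in \S\ref{Spatch}. The blow-up procedure is the subject of
\S\ref{Sblow}; it is applied to part (2) in \S\ref{Sclass} and to part (3) in
\S\ref{Sres}. The appendix contains a lemma on Farey fractions.

\subsection{Notation}
We fix a complete discretely valued field $K$ whose residue field $k$ is
algebraically closed of characteristic $p>0$. A finite extension $L$ of $K$ has
valuation ring $\OO_L$, uniformizer $\pi_L$, and valuation $v_L$ with
$v_L(\pi_L)=1$. A \emph{model} of $\PP^1_K$ is a normal, proper, flat
$\OO_K$-scheme with generic fiber $\PP^1_K$; its function field is $K(x)$. A
component $E$ of its special fiber, of multiplicity $N$, defines the valuation
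$v_E=\frac1N\ord_E$ of $K(x)$, which extends $v_K$. The denominator of
$\mu\in\QQ$ is written $\den\mu$.

\section{Ramification in local fields}\label{Sram}

A faithful $k$-linear action of a finite $p$-group $G$ on $k[[T]]$ is
\emph{weakly ramified} if $\sigma(T)-T$ vanishes to order exactly $2$ for every
$\sigma\neq1$. The following normal form is well known. The freeness statement
in its proof goes back to Ullom \cite{Ul}.

\begin{lem}\label{Ltrans}
For a weakly ramified action there are an element $z\in k((T))$ with a simple
pole and an injective homomorphism $G\to k$, $\sigma\mapsto c_\sigma$, such
that $\sigma(z)=z+c_\sigma$. In particular, $G$ is elementary abelian.
\end{lem}

\begin{proof}
Put $q=|G|$, $\m=Tk[[T]]$ and $k[[t]]=k[[T]]^G$. The different is $\m^{2q-2}$
\cite[IV, Proposition 4]{Se}. Since $\m\not\subseteq t^2\m^{2-2q}=\m^2$, some
$\theta\in\m$ has $\Tr\theta\notin t^2k[[t]]$ \cite[III, Proposition 7]{Se},
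and so $\Tr\theta\notin t\m$. As $G$ is a $p$-group, every nonzero left ideal
of $k[G]$ contains $\sum_\sigma\sigma$. Hence the class of $\theta$ in the
$q$-dimensional space $\m/t\m$ has zero annihilator in $k[G]$, and its
conjugates form a basis. By Nakayama's lemma
$\m=\bigoplus_\sigma k[[t]]\,\sigma(\theta)$, and therefore $H^1(G,\m)=0$.

Now consider $0\to\m\to\m^{-1}/k\to\m^{-1}/k[[T]]\to0$. The last term is a line
with trivial action, so its generator lifts to an invariant class in
$\m^{-1}/k$. A representative $z$ has a simple pole and satisfies
$c_\sigma:=\sigma(z)-z\in k$. The map $\sigma\mapsto c_\sigma$ is a
homomorphism, and it is injective because $1/z$ is a uniformizer.
\end{proof}

If $L/K$ is a Galois $p$-extension and $\sigma\neq1$ is in its Galois group,
put $s_\sigma=v_L(\sigma\pi_L-\pi_L)-1\geq1$. These numbers are the
\emph{ramification jumps} of $L/K$.

\begin{lem}\label{Ljump}
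For $y\in L^\times$ we have $v_L(\sigma y-y)\geq v_L(y)+s_\sigma$, with
equality exactly when $p\nmid v_L(y)$. In particular
$\sigma y/y\equiv1\pmod{\pi_L}$.
\end{lem}

\begin{proof}
Write $\sigma\pi_L/\pi_L=1+a\pi_L^{s_\sigma}$ with $a$ a unit. As
$\OO_L=\OO_K[\pi_L]$, the automorphism $\sigma$ is trivial on $\OO_L$ modulo
$\pi_L^{s_\sigma+1}$. Hence
$\sigma y/y\equiv1+v_L(y)\,a\pi_L^{s_\sigma}\pmod{\pi_L^{s_\sigma+1}}$.
\end{proof}

\section{Arithmetic quotient singularities}\label{Saqs}

\subsection{}\label{Sfacts}
An \emph{arithmetic surface} is a normal flat $\OO_K$-scheme of finite type and
relative dimension one. A proper birational morphism to it from a regular
surface is its \emph{minimal resolution} if and only if it contracts no
$(-1)$-curve \cite[Theorem 2.2.2]{CES}. The minimal resolution commutes with
completion at a closed point \cite[Introduction, Remarks C and D]{Lip}. So two
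points that are \emph{formally isomorphic}, meaning that their complete local
rings are isomorphic $\OO_K$-algebras, have the same exceptional curves, with
the same multiplicities and intersection numbers.

We use two facts about a regular model $\Z$ of $\PP^1_K$ \cite[\S9.1]{Liu}.
First, the closure of a closed point of $\PP^1_K$ of degree $d$ meets the
special fiber in a single point (since $K$ is complete), with intersection
number $d$. Second, suppose that the special fiber has simple normal crossings;
we then call $\Z$ an \emph{snc model}. If $m_E$ denotes the multiplicity of a
component $E$, then
\begin{equation}\label{Eself}
-m_E\,(E\cdot E)=\sum_{F\neq E}m_F\,(F\cdot E).
\end{equation}
Thus the dual graph and the multiplicities determine all self-intersections.

\subsection{}
The following is \cite[Definition 3.7]{OW}.

\begin{defn}\label{Dww}
A singular closed point $\xi$ of an arithmetic surface is a \emph{weak wild
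arithmetic quotient singularity} if there is a finite Galois extension $L/K$
with these properties. The normalized base change to $\OO_L$ is smooth at a
point above $\xi$; the stabilizer $G\subseteq\Gal(L/K)$ of this point is a
$p$-group; and $G$ acts faithfully, with weak ramification, on the complete
local ring of the special fiber there.
\end{defn}

The complete local ring at $\xi$ is then $B^G$, where $B\cong\OO_L[[T]]$ is the
complete local ring upstairs, and $G\neq1$ because $\xi$ is singular. This ring
is unchanged if $K$ is replaced by $L^G$. As in \cite[Remark 3.8(iv)]{OW}, we
make this replacement once and for all. So $G=\Gal(L/K)$, and we write
$q=p^e=|G|$.

\section{Patching}\label{Spatch}

Let $G$ and $B=\OO_L[[T]]$ be as above, and write $\pi=\pi_L$. Let $C$ be the
completion of the discrete valuation ring $B_{(\pi)}$. It has residue field
$k((T))$ and carries an action of $G$. By Lemma \ref{Ltrans} we may choose the
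parameter $T$ so that, in $C$,
\begin{equation}\label{Etrans}
\sigma(1/T)\equiv1/T+c_\sigma\pmod\pi\qquad(\sigma\in G).
\end{equation}
Later changes of $T$ will not affect its reduction modulo $\pi$.

\begin{prop}\label{Pmobius}
The parameter $T$ can be chosen so that every $\sigma(T)$ is the image of $T$
under an element of $\mathrm{PGL}_2(\OO_L)$.
\end{prop}

\begin{proof}
Let $F\in\OO_L[Y]$ lift $\prod_\sigma(Y+c_\sigma)$. The latter polynomial is
additive and separable, so its derivative is a nonzero constant. The norm
$t=\prod_\sigma\sigma(T)$ is an invariant unit of $C$, and
$F(1/T)\equiv1/t\pmod\pi$ by \eqref{Etrans}. Hensel's lemma gives $y\in C$ with
$y\equiv1/T\pmod\pi$ and $F(y)=1/t$. Put
\[
R=\Big\{\sum_{j\geq0}a_jy^j \;:\; a_j\in\OO_L,\ a_j\to0\Big\}\subseteq C .
\]
This ring is $\pi$-adically complete, and $R/\pi R=k[1/T]\subseteq k((T))$.

\emph{The ring $R$ is $G$-stable.} Since $t$ is invariant, $\sigma(y)$ is a root
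of $F^\sigma(Y)-F(y)\in R[Y]$. Modulo $\pi$ this polynomial has the root
$1/T+c_\sigma\in R/\pi R$, and its derivative is a nonzero constant. By Hensel's
lemma the root lifts to $R$. It has only one lift to $C$, namely $\sigma(y)$.
So $\sigma(y)\in R$.

\emph{We have $C=R\oplus TB$.} Indeed, all three modules are $\pi$-adically
complete and torsion-free, and modulo $\pi$ the assertion reads
$k((T))=k[1/T]\oplus Tk[[T]]$. It follows that $R\cap B=\OO_L$.

Write $1/T=z+b$ with $z\in R$ and $b\in TB$; necessarily $b\equiv0\pmod\pi$.
Then $1/z=T/(1-Tb)$ is a parameter of $B$ congruent to $T$, and we take it as
our new $T$. Now $1/T\in R$. For $\sigma\in G$, Weierstrass preparation gives
$\sigma(T)=(T-a)/h$ with $a\in\pi\OO_L$ and $h\in B^\times$. Hence
\[
\sigma(1/T)=\frac{h(a)}{T-a}+h_1,\qquad h(a)\in\OO_L^\times,\quad h_1\in B .
\]
Both $\sigma(1/T)$ and $1/(T-a)=\sum_{j\geq0}a^jT^{-j-1}$ lie in $R$. Therefore
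$h_1\in R\cap B=\OO_L$, which proves the proposition.
\end{proof}

\begin{thm}\label{Tinv}
The parameter $T$ can be chosen so that, for some $\alpha,\beta\in L^\times$, the
function $x=\alpha+\beta/T$ is $G$-invariant, $0<v_L(\alpha)<q$, and
\begin{equation}\label{Eequi}
v_L(\sigma\alpha-\alpha)=v_L(\beta)\qquad\text{for all }\sigma\neq1 .
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{Pmobius}, $G$ acts semilinearly on the projective line $\Y$
over $\OO_L$ with coordinate $T$. The quotient of the generic fiber is a
$K$-form of $\PP^1$. It is split, because the Brauer group of $K$ is zero
\cite[X, \S\S6--7]{Se}. So $L(T)=L(x)$ for an invariant function $x$.

The pole of $x$ is fixed by $G$, and by \eqref{Etrans} the only fixed point on
the special fiber of $\Y$ is $T=0$. So the pole is at $T=a$ with
$a\in\pi\OO_L$. After replacing $T$ by $T-a$ we have $x=\alpha+\beta/T$ with
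$\alpha\in L$ and $\beta\in L^\times$. Invariance of $x$ means
\[
\sigma(1/T)=\frac{\beta}{\sigma\beta}\cdot\frac1T
+\frac{\alpha-\sigma\alpha}{\sigma\beta},
\]
and comparison with \eqref{Etrans} gives \eqref{Eequi}. In particular
$\alpha\notin K$.

Finally write $\alpha=\sum_{j<q}a_j\pi^j$ with $a_j\in K$. Replacing $x$ by
$x-a_0$ makes $v_L(\alpha)$ indivisible by $q$, and multiplying $x$ by a power
of $\pi_K$ then puts it between $0$ and $q$.
\end{proof}

\begin{cor}\label{CP1}
The singularity $\xi$ is formally isomorphic to the specialization of
$x=\infty$ on the model $\X=\Y/G$ of $\PP^1_K$. The special fiber of $\X$ is
irreducible, and its valuation $v$ is given on $f\in K[x]$ by
\begin{equation}\label{Ev}
v(f)=\frac1q\min_jv_L(b_j),\qquad\text{where }
f(\alpha+\beta z)=\sum_jb_jz^j .
\end{equation}
\end{cor}

\begin{proof}
The complete local ring of $\Y$ at the fixed point $T=\pi=0$ is $B$, with the
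given action, so that of $\X$ at its image is $B^G$. The valuation of the
special fiber of $\Y$ is the Gauss valuation in $z=1/T$, and $v$ is its
normalized restriction to $K(x)$.
\end{proof}

\section{Inductive valuations and blow-ups}\label{Sblow}

All valuations of $K(x)$ considered below extend $v_K$ and have rational
values. Given such a valuation $v'$, a monic nonconstant $g\in K[x]$ and
$\mu\in\QQ$, let $[v',\,g=\mu]$ denote the function
\[
\sum_ja_jg^j\longmapsto\min_j\big(v'(a_j)+j\mu\big)
\qquad(a_j\in K[x],\ \deg a_j<\deg g).
\]

\begin{defn}\label{Dind}
Let $g_1,\dots,g_n\in K[x]$ be monic, with $1=\deg g_1<\dots<\deg g_n$, and let
$\lambda_1,\dots,\lambda_n\in\QQ$. Put $\lambda_0=\lfloor\lambda_1\rfloor$, and
let $v_0$ be the Gauss valuation in the coordinate
$x_0=g_1/\pi_K^{\lambda_0}$. Suppose that each
$v_i:=[v_{i-1},\,g_i=\lambda_i]$ is a valuation, and that
$\lambda_i>v_{i-1}(g_i)$ for $i\geq2$. We then call $v=v_n$ an \emph{inductive
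valuation} and write
\[
v=[v_0,\ g_1=\lambda_1,\ \dots,\ g_n=\lambda_n].
\]
We put $N_0=1$ and $N_i=\lcm(\den\lambda_1,\dots,\den\lambda_i)$.
\end{defn}

Since $g_1$ is linear, $v_1$ depends on $v_0$ only through $v_K$. So the
definition covers the inductive valuations of Mac Lane \cite{Ma} used in
\cite{OW}. It is immediate that $v(g_i)=\lambda_i$, and that $v$ agrees with
$v_i$ on polynomials of degree less than $\deg g_{i+1}$.

\subsection{One step}
Let $v$ be any valuation of $K(x)$. Call a pair $(\Z,E)$, consisting of an snc
model and a component of its special fiber, \emph{adapted} to $v$ if the center
of $v$ on $\Z$ lies on $E$, on no other component, and not on the closure of
$x=\infty$. If the center is the generic point of $E$, then $v=v_E$.

For the rest of this section $(\Z,E)$ is adapted to $v$ and $v\neq v_E$, so the
center is a closed point $P$. Let $N$ be the multiplicity of $E$, and $u$ a
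local equation of $E$ at $P$. Then $\pi_K$ is $u^N$ times a unit at $P$. For
nonzero $f\in K[x]$ put $f^*=f/u^{Nv_E(f)}$.

\begin{lem}\label{Lcurvette}
\begin{enumerate}[(i)]
\item If $\deg f<N$, then $f^*$ is a unit at $P$, and $v(f)=v_E(f)$.
\item There is a monic $g\in K[x]$ of degree $N$ with $v(g)>v_E(g)$. For every
such $g$, the pair $(u,g^*)$ is a regular system of parameters at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $P$, the divisor of $f^*$ is the closure of the divisor of zeros of $f$.
So $f^*$ is regular at $P$, and by \S\ref{Sfacts}
\[
N\cdot(\divi f^*\cdot E)_P\leq\deg f .
\]
Moreover $v(f)=v_E(f)+v(f^*)$, so $v(f)>v_E(f)$ exactly when $f^*$ vanishes at
$P$. This gives (i). It also gives $(\divi g^*\cdot E)_P=1$ for $g$ as in (ii),
which is the second assertion of (ii).

For existence, complete $u$ to a regular system of parameters $(u,w)$. The curve
$w=0$ through $P$ is horizontal and meets the special fiber with intersection
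number $N$. So it is the closure of a point of $\PP^1_K\setminus\{\infty\}$ of
degree $N$. Take $g$ to be the minimal polynomial of that point.
\end{proof}

The next statement uses shortest $N$-paths, which are recalled in Appendix
\ref{Sfarey}.

\begin{prop}\label{Pstep}
Let $g$ be as in Lemma \ref{Lcurvette}(ii), and put
\[
\lambda'=v_E(g),\qquad\lambda=v(g),\qquad\lambda''=\lceil N\lambda\rceil/N .
\]
Finitely many successive blow-ups of the center of $v$ produce an snc model
$\Z'$ with the following properties.
\begin{enumerate}[(i)]
\item The new components $F_\mu$ are indexed by the numbers $\mu>\lambda'$ on
the shortest $N$-paths from $\lambda''$ to $\lambda$ and from $\lambda$ to
$\lambda'$. In order of increasing $\mu$, they form a chain attached to $E$ at
its first member.
\item The component $F_\mu$ has multiplicity $\lcm(N,\den\mu)$ and valuation
$[v_E,\,g=\mu]$.
\item The last component created is $F_\lambda$, and $(\Z',F_\lambda)$ is
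adapted to $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=g^*$ and $\tau=v(w)/v(u)=N(\lambda-\lambda')>0$. Give a curve $F$ the
\emph{label} $(c,b)=(\ord_Fu,\ord_Fw)$ and the \emph{slope} $b/c$. Thus $E$ has
label $(1,0)$, and the horizontal curve $w=0$ has label $(0,1)$.

Suppose that the center of $v$ is the crossing point of two curves with labels
$(c',b')$ and $(c'',b'')$, that $b''c'-b'c''=1$, and that these curves are cut
out there by the regular parameters
\[
u'=u^{b''}/w^{c''},\qquad w'=w^{c'}/u^{b'},
\]
respectively. This holds at the start. Blowing up the point inserts between the
two curves a curve $F$ with label $(c,b)=(c'+c'',\,b'+b'')$ and coordinate
$\eta=w'/u'=w^c/u^b$. If $\tau>b/c$, then $v(\eta)>0$, and the new center is the
crossing of $F$ with the second curve, with parameters $(u',\eta)$. If
$\tau<b/c$, it is the crossing of the first curve with $F$, with parameters
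$(1/\eta,w')$. In both cases our supposition holds again, and the pair
$(v(u'),v(w'))$ has undergone one step of the subtractive Euclidean algorithm.
So we eventually reach $b/c=\tau$. Then $v(\eta)=0$, and the center lies on $F$
away from its two crossing points. We stop here.

Attach to a new curve of slope $b/c$ the index $\mu=\lambda'+b/(Nc)$. The last
curve has $\mu=\lambda$, which proves (iii). The curves form a chain ordered by
slope, in which adjacent slopes are Farey neighbors. On each side of $\tau$,
later curves are closer to $\tau$ and have denominators at least as large. The
first slopes produced are $1,2,\dots,\lceil\tau\rceil$, and any later ones are
smaller than $\lceil\tau\rceil$. Since $N\mu$ differs from $b/c$ by the integer
$N\lambda'$, Lemma \ref{Lfarey}(i) gives (i).

Let $F$ be a new curve with label $(c,b)$. Its multiplicity is
$Nc=N\den(N\mu)=\lcm(N,\den\mu)$. Hence $v_F(u)=1/N$ and $v_F(g)=\mu$. Let
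$f=\sum_ja_jg^j$ with $\deg a_j<N$. By Lemma \ref{Lcurvette}(i), each nonzero
term has the form $a_jg^j=\varepsilon_ju^{m_j}w^j$ with $\varepsilon_j$ a unit
at $P$, and its value under $v_F$ is $v_E(a_j)+j\mu$. Divide the terms of least
value by one of them. On $F$ they become nonzero constants times distinct
powers of the coordinate $w^c/u^b$, so they cannot cancel. This proves (ii).
\end{proof}

\section{Classification of weak wild singularities}\label{Sclass}

Keep the notation of Theorem \ref{Tinv}. Put $r=v_L(\alpha)$, and let $s$ be
the largest ramification jump of $L/K$.

\begin{thm}\label{Tclass}
Every weak wild arithmetic quotient singularity is formally isomorphic to the
specialization of $x=\infty$ on a model of $\PP^1_K$ whose special fiber is
irreducible, with valuation
\[
v=[v_0,\ g_1=\lambda_1,\ \dots,\ g_n=\lambda_n],\qquad n\geq2,
\]
where:
\begin{enumerate}[(i)]
\item $g_1=x$ and $\lambda_1=r/q$ with $0<r<q$, so that $v_0$ is the Gauss
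valuation in $x$.
\item For $1\leq i<n$ we have $\lambda_i>0$ and
$\den\lambda_i=\deg g_{i+1}=p^{e_i}$, with $0<e_1<\dots<e_{n-1}=e$.
\item $g_n$ is the minimal polynomial of the generator $\alpha$ of $L/K$,
$v_K(g_n(0))=r$, and $\lambda_n$ is the integer $v_L(\beta)$.
\item $\lambda_n\geq r+s$, with equality if and only if $n=2$. In that case $s$
is the only jump of $L/K$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the model of Corollary \ref{CP1}, and put $\lambda=v_L(\beta)$. By
\eqref{Eequi}, $\alpha$ generates $L$; let $g$ be its minimal polynomial. By
\eqref{Eequi} and Lemma \ref{Ljump},
\begin{equation}\label{Ejump}
\lambda\geq r+s_\sigma\text{ for all }\sigma\neq1,
\text{ with equality exactly when }p\nmid r .
\end{equation}
From \eqref{Ev} we read off that $v$ has values in $\frac1q\ZZ$, that
$v(x)=r/q$, and that $v(f)\leq\lambda\deg(f)/q$ for monic $f$. By \eqref{Eequi}
this bound is attained by $g=\prod_\sigma(x-\sigma\alpha)$, so $v(g)=\lambda$.

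The smooth model with coordinate $x$, together with its special fiber, is
adapted to $v$. Proposition \ref{Pstep} with $g_1=x$ gives an adapted pair with
valuation $v_1=[v_0,\,x=r/q]$ and multiplicity $N_1>1$. Suppose we have reached
an adapted pair with valuation $v_i\neq v$ and multiplicity $N_i$. Choose
$g_{i+1}$ monic of degree $N_i$ with $\lambda_{i+1}:=v(g_{i+1})$ as large as
possible, taking $g_{i+1}=g$ if $N_i=q$. Note that
$\lambda_{i+1}\geq v(x^{N_i})>0$. By Lemma \ref{Lcurvette}, some monic $h$ of
degree $N_i$ has $v(h)>v_i(h)$, and
\[
v_i(g_{i+1}-h)=v(g_{i+1}-h)\geq v(h)>v_i(h).
\]
Hence $v_i(g_{i+1})=v_i(h)<\lambda_{i+1}$. So Proposition \ref{Pstep} applies.
It gives an adapted pair with valuation
$v_{i+1}=[v_i,\,g_{i+1}=\lambda_{i+1}]$ and multiplicity
$N_{i+1}=\lcm(N_i,\den\lambda_{i+1})$.

If $v_{i+1}\neq v$, then $N_{i+1}>N_i$. Otherwise Lemma \ref{Lcurvette} would
give a monic $h$ of degree $N_i$ with
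\[
v(h)>v_{i+1}(h)=\min\big(v(g_{i+1}),\,v(h-g_{i+1})\big).
\]
The two values on the right would then be equal, so $v(h)>\lambda_{i+1}$,
against the choice of $g_{i+1}$. All $N_i$ divide $q$. So the process stops with
$v=v_n$, and $1=N_0<\dots<N_{n-1}=\deg g_n$.

We claim that $\deg g_n=q$. Write $g_n(\alpha+\beta z)=\gamma\Phi(z)$, where
$\gamma\in L^\times$ and $\Phi\in\OO_L[z]$ has nonzero reduction $\bar\Phi$. If
$\bar\Phi$ were constant, then $v(g_n^q-a)>q\lambda_n$ for some $a\in K$, which
contradicts $v=[v_{n-1},\,g_n=\lambda_n]$. On the other hand, $g_n$ is
$G$-invariant, so $\bar\Phi(z+c_\sigma)=\bar\Phi(z)$ by \eqref{Etrans} and Lemma
\ref{Ljump}. Thus $\bar\Phi$ has at least $q$ roots, and the claim follows.

Consequently $n\geq2$, $g_n=g$ and $\lambda_n=\lambda$. The $N_i$ with $i<n$ are
strictly increasing powers of $p$, so $\den\lambda_i=N_i$ for $1\leq i<n$. Since
$\pm g(0)$ is the norm of $\alpha$, we have proved (i)--(iii). Finally, $n=2$ is
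equivalent to $N_1=q$, that is, to $p\nmid r$. So (iv) follows from
\eqref{Ejump}.
\end{proof}

\begin{rem}
The presentation just found is also inductive in Mac Lane's sense, although we
do not need this. Indeed, by Lemma \ref{Lcurvette} and its proof, $v_i\leq v$ on
$K[x]$, and $g_{i+1}$ is monic of least degree with $v_i(g_{i+1})<v(g_{i+1})$.
Any such polynomial is a key polynomial over $v_i$
\cite[Th\'eor\`eme 1.15]{Va}. It lies in $\OO_K[x]$, because its roots
specialize to $x=0$ on the initial smooth model.
\end{rem}

\section{Resolution}\label{Sres}

\subsection{Models with irreducible special fiber}
Let $v=[v_0,\,g_1=\lambda_1,\dots,g_n=\lambda_n]$ be an arbitrary inductive
valuation. For $1\leq i\leq n$ put $v_{i,\mu}=[v_{i-1},\,g_i=\mu]$ and
\[
\lambda_i'=\begin{cases}\lambda_0&i=1,\\[2pt]
(N_{i-1}/N_{i-2})\,\lambda_{i-1}&i\geq2,\end{cases}
\qquad\qquad
\lambda_i''=\frac{\lceil N_{i-1}\lambda_i\rceil}{N_{i-1}} .
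\]

\begin{thm}\label{Tres}
Let $\X$ be the model of $\PP^1_K$ whose special fiber is irreducible with
valuation $v$. Its minimal resolution is an snc model. The components of its
special fiber are projective lines, with the following valuations:
\begin{itemize}
\item $v_0$, of multiplicity $1$;
\item for $1\leq i\leq n$, the valuations $v_{i,\mu}$, of multiplicity
$\lcm(N_{i-1},\den\mu)$, where $\mu>\lambda_i'$ lies on the shortest
$N_{i-1}$-path from $\lambda_i''$ to $\lambda_i$ or on the one from $\lambda_i$
to $\lambda_i'$.
\end{itemize}
The dual graph is that of Figure \ref{Fgraph}, and the self-intersections are
given by \eqref{Eself}.
\end{thm}

\begin{figure}[ht]
\[
\xymatrix@C=1.5em@R=1.1em{
v_0\ar@{-}[r]&\cdots\ar@{-}[r]&v_1\ar@{-}[r]\ar@{-}[d]&\cdots\ar@{-}[r]
&v_{n-1}\ar@{-}[r]\ar@{-}[d]&\cdots\ar@{-}[r]&v_n\ar@{-}[d]\\
&&\vdots\ar@{-}[d]&&\vdots\ar@{-}[d]&&\vdots\ar@{-}[d]\\
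&&v_{1,\lambda_1''}&&v_{n-1,\lambda_{n-1}''}&&v_{n,\lambda_n''}
}
\]
\caption{The $v_{i,\mu}$ with $\mu<\lambda_i$ lie between $v_{i-1}$ and $v_i$,
and those with $\mu>\lambda_i$ hang below $v_i$, in order of increasing $\mu$.
The vertex $v_n$ is the strict transform of the special fiber of $\X$. Nothing
hangs below it if $\lambda_n''=\lambda_n$.}\label{Fgraph}
\end{figure}

\begin{proof}
Let $\Z_0$ be the smooth model with coordinate $x_0$, and $E_0$ its special
fiber. This pair is adapted to $v$, since $v(x_0)\geq0$. We construct adapted
pairs $(\Z_i,E_i)$ such that $E_i$ has valuation $v_i$ and multiplicity $N_i$.
If $\lambda_1\notin\ZZ$, Proposition \ref{Pstep} with $g=g_1$ gives
$(\Z_1,E_1)$. If $\lambda_1\in\ZZ$, take $(\Z_1,E_1)=(\Z_0,E_0)$.

Suppose $(\Z_i,E_i)$ is constructed and $1\leq i<n$. The least degree of a
polynomial on which $v$ and $v_i$ differ is $\deg g_{i+1}$ by Definition
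\ref{Dind}, and is $N_i$ by Lemma \ref{Lcurvette}. So $\deg g_{i+1}=N_i$, and
Proposition \ref{Pstep} with $g=g_{i+1}$ gives $(\Z_{i+1},E_{i+1})$. To identify
the paths that occur, write $g_{i+1}=g_i^d+a$ with $d=N_i/N_{i-1}$ and
$\deg a<N_i$. Then $v_i(g_{i+1})=\min(d\lambda_i,v_i(a))$. If
$v_i(a)<d\lambda_i$, we would get $v(g_{i+1})=v(a)=v_i(g_{i+1})$, which is false.
Hence $v_i(g_{i+1})=d\lambda_i=\lambda_{i+1}'$.

Thus $\Z_n$ has the stated components and graph. If $\lambda_1\in\ZZ$, then
$n=1$, since otherwise $\deg g_2=N_1=1$; so $\X=\Z_0$ and we are done. Assume
now that $\lambda_1\notin\ZZ$.

There is a morphism $\Z_n\to\X$. To see this, consider the normalized graph of
the birational map. A curve on it that is contracted in $\Z_n$ must dominate the
special fiber of $\X$, and so has valuation $v$. But the center of $v$ on $\Z_n$
is the curve $E_n$. So there is no such curve, and the normalized graph equals
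$\Z_n$ by Zariski's main theorem. The morphism contracts all components except
$E_n$.

It remains to check minimality. Each center that we blew up, after the first,
lies on the exceptional curve of the preceding blow-up. So every exceptional
curve other than the last one, which is $E_n$, has self-intersection at most
$-2$ on $\Z_n$. The curve $E_0$ starts with self-intersection $0$. It contains
the first two centers, because the first application of Proposition \ref{Pstep}
has $\tau=\lambda_1-\lambda_0<1$. So no $(-1)$-curve is contracted.
\end{proof}

\begin{rem}
In \cite[Theorem 7.8]{OW}, our $v_0$ is called $\tilde v_0$, and our $v_{i,\mu}$
with $\mu\leq\lambda_i$ is called $w_{i-1,\mu}$. We have adjusted two boundary
cases of that statement. The valuation $v_0$ is defined using $g_1$ instead of
$x$, and $\lambda_n''$ is allowed to equal $\lambda_n$, since otherwise the list
would contain a superfluous $(-1)$-curve.
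\end{rem}

\subsection{Weak wild singularities}

\begin{cor}\label{Cww}
The model $\X$ of Theorem \ref{Tclass} has exactly one singular point, the
specialization of $x=\infty$. Hence the minimal resolution of a weak wild
arithmetic quotient singularity is described by Theorem \ref{Tres}: nothing
hangs below $v_n$ in Figure \ref{Fgraph}, and the resolution graph is the
complement of $v_n$. This graph is a tree with $n-1\leq e$ nodes, all of valency
$3$. The singularity is rational.
\end{cor}

\begin{proof}
As $\lambda_n$ is an integer, $\lambda_n''=\lambda_n$. So $E_n$ is a terminal
vertex, and the other components form a connected curve, which is contracted to
one point. This point is singular by minimality, and $\X$ is regular elsewhere.
It is the specialization of $\infty$, because the closure of $\infty$ meets
$E_0$.

For $1\leq i<n$ we have $\den\lambda_i>N_{i-1}$, so a nonempty chain hangs below
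$v_i$. The shortest $q$-path from $\lambda_n$ to $\lambda_n'$ consists of all
multiples of $1/q$ between them, so there are $q\lambda_n-q\lambda_n'-1$
vertices strictly between $v_{n-1}$ and $v_n$. This number is positive, since
$q\lambda_n$ and $q\lambda_n'$ are multiples of $p$. So $v_1,\dots,v_{n-1}$ are
the nodes.

Finally, $H^1(\Z_n,\OO)=0$, because $\Z_n$ arises from $\PP^1_{\OO_K}$ by blowing
up regular points, and $H^2(\X,\OO)=0$, because the fibers of $\X$ are curves.
The Leray spectral sequence of $f\colon\Z_n\to\X$ then shows that the skyscraper
sheaf $R^1f_*\OO$ vanishes.
\end{proof}

\begin{cor}\label{Crs}
Suppose $n=2$, as is always the case for $G\cong\ZZ/p$. Let $0<t<q$ satisfy
$rt\equiv1\pmod q$. The unique node has multiplicity $q$ and self-intersection
$-2$. It is joined to the strict transform of the special fiber by a chain of
$sq-1$ curves of multiplicity $q$ and self-intersection $-2$. Its other two arms
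begin with multiplicities $t$ and $q-t$. Their self-intersections, read from the
node, are the negatives of the entries in the negative continued fraction
expansions of $q/t$ and $q/(q-t)$.
\end{cor}

\begin{proof}
Here $\lambda_2'=r$ and $\lambda_2=r+s$, which gives the chain. The slope $r/q$
was created from slopes $b'/c'<b''/c''$ with $c'+c''=q$ and $rc'-qb'=1$. So the
other two neighbors of the node have multiplicities $c'=t$ and $c''=q-t$, and
\eqref{Eself} gives the self-intersections $-2$. Let an arm have multiplicities
$m_1,\dots,m_l$ and self-intersections $-a_1,\dots,-a_l$, and put $m_0=q$ and
$m_{l+1}=0$. Then $a_j\geq2$ by minimality, and \eqref{Eself} reads
$m_{j-1}/m_j=a_j-m_{j+1}/m_j$. This is the expansion of $q/m_1$.
\end{proof}

For $q=p$ this is the $(r,s)$-graph of \cite[Corollary 7.13]{OW}, and $sp-1$ is
the length predicted in \cite{Lo14}.

\appendix

\section{Farey neighbors and shortest $N$-paths}\label{Sfarey}

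Reduced fractions $b'/c'<b''/c''$ are \emph{Farey neighbors} if
$b''c'-b'c''=1$. A decreasing sequence $\mu_0>\dots>\mu_l$ of rational numbers,
with $l\geq0$, is an \emph{$N$-path} from $\mu_0$ to $\mu_l$ if $N\mu_j$ and
$N\mu_{j+1}$ are Farey neighbors for all $j<l$. It is a \emph{shortest} $N$-path
if no proper subsequence with the same ends is an $N$-path. Since
$N\den(N\mu)=\lcm(N,\den\mu)$, this is the notion introduced in
\cite[Appendix A]{OW}. The paths that we need are constructed in Proposition
\ref{Pstep}.

\begin{lem}\label{Lfarey}
\begin{enumerate}[(i)]
\item An $N$-path along which $\den(N\mu_j)$ is weakly monotone is shortest.
\item There is at most one shortest $N$-path with given ends.
\end{enumerate}
\end{lem}

\begin{proof}
After scaling we may take $N=1$. A fraction $b/c$ strictly between Farey
neighbors $b'/c'<b''/c''$ has a larger denominator than both, because
\[
c=c''(bc'-b'c)+c'(b''c-bc'')\geq c'+c'' .
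\]
So no term can be skipped in a path with monotone denominators, which is (i).

For (ii), suppose two shortest paths with the same ends start at $\mu_0$ and
have second terms $\nu>\nu'$. The first path does not contain $\nu'$, as it could
then be shortened. So it has consecutive terms $\rho>\nu'>\rho'$, with
$\rho<\mu_0$. Then $\rho$ lies between the neighbors $\nu'$ and $\mu_0$, and
$\nu'$ lies between the neighbors $\rho'$ and $\rho$. This gives
$\den\rho>\den\nu'>\den\rho$, which is absurd. So the second terms agree, and we
conclude by induction.
\end{proof}

\begin{thebibliography}{CES03}

\bibitem[BM00]{BM}
J.~Bertin and A.~M\'ezard, \emph{D\'eformations formelles des rev\^etements
sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math. \textbf{141}
(2000), 195--238.

\bibitem[Bir26]{Bi}
R.~A.~P. Birkett, \emph{The calculus of blowups on a ruled surface},
arXiv:2605.26598.

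\bibitem[Bri68]{Br}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent.
Math. \textbf{4} (1968), 336--358.

\bibitem[CES03]{CES}
B.~Conrad, B.~Edixhoven, and W.~Stein, \emph{$J_1(p)$ has connected fibers},
Doc. Math. \textbf{8} (2003), 331--408.

\bibitem[CK03]{CK}
G.~Cornelissen and F.~Kato, \emph{Equivariant deformation of Mumford curves and
of ordinary curves in positive characteristic}, Duke Math. J. \textbf{116}
(2003), 431--470.

\bibitem[FJ04]{FJ}
C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math.
1853, Springer, 2004.

\bibitem[GM98]{GM}
B.~Green and M.~Matignon, \emph{Liftings of Galois covers of smooth curves},
Compositio Math. \textbf{113} (1998), 237--272.

\bibitem[Har87]{Ha}
D.~Harbater, \emph{Galois coverings of the arithmetic line}, in: Number theory
(New York, 1984--1985), Lecture Notes in Math. 1240, Springer, 1987, 165--195.

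\bibitem[IS15]{IS}
H.~Ito and S.~Schr\"oer, \emph{Wild quotient surface singularities whose dual
graphs are not star-shaped}, Asian J. Math. \textbf{19} (2015), 951--986.

\bibitem[Lip78]{Lip}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math.
\textbf{107} (1978), 151--207.

\bibitem[Liu02]{Liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University
Press, 2002.

\bibitem[Lor13]{Lo13}
D.~Lorenzini, \emph{Wild quotient singularities of surfaces}, Math. Z.
\textbf{275} (2013), 211--232.

\bibitem[Lor14]{Lo14}
D.~Lorenzini, \emph{Wild models of curves}, Algebra Number Theory \textbf{8}
(2014), 331--367.

\bibitem[Mac36]{Ma}
S.~Mac Lane, \emph{A construction for absolute values in polynomial rings},
Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem[OW20]{OW}
A.~Obus and S.~Wewers, \emph{Explicit resolution of weak wild quotient
singularities on arithmetic surfaces}, J. Algebraic Geom. \textbf{29} (2020),
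691--728; arXiv:1805.09709.

\bibitem[R\"ut14]{Ru}
J.~R\"uth, \emph{Models of curves and valuations}, Ph.D. thesis, Universit\"at
Ulm, 2014.

\bibitem[Ser79]{Se}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Spi90]{Sp}
M.~Spivakovsky, \emph{Valuations in function fields of surfaces}, Amer. J.
Math. \textbf{112} (1990), 107--156.

\bibitem[Ull70]{Ul}
S.~Ullom, \emph{Integral normal bases in Galois extensions of local fields},
Nagoya Math. J. \textbf{39} (1970), 141--148.

\bibitem[Vaq07]{Va}
M.~Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 3439--3481.

\bibitem[Wae25]{Wa}
A.~Waeterschoot, \emph{The different for base change of arithmetic curves},
arXiv:2504.16543.

\end{thebibliography}

\end{document}
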